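# Ancient caloric functions are polynomials in time: a short proof from volume growth alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin, Qiu, Sun and Zhang proved that ancient caloric functions of polynomial growth are polynomials in time on manifolds satisfying a weighted volume doubling condition and a weighted Gaussian heat kernel bound. We give a short proof that uses only integration by parts and Hölder's inequality. It needs no heat kernel hypothesis and works on every complete manifold of at most exponential volume growth. In particular, it answers their question about manifolds with Ricci curvature bounded below. As supplements, we show that the conclusion holds for volume growth $\exp(CR^\gamma)$ with $\gamma<4/3$ and can fail at $\gamma=4/3$, and we give a short proof of their second theorem, on harmonic functions.

## 1. Introduction

Let $M$ be a complete, connected, noncompact Riemannian manifold. Fix $o\in M$ and write $r(x)=\operatorname{dist}(o,x)$ and $B_R=B(o,R)$. The volume of a set $U$ is $|U|$. A function is *caloric* if $u_t=\Delta u$.

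For $d\ge0$, let $\mathbf K^d$ be the space of caloric functions on $\Omega=M\times(-\infty,0]$ satisfying
$$|u(x,t)|\le C_u\,(1+r(x)^2+|t|)^{d/2}.$$
Its time-independent elements form the space $\mathcal H^d$ of harmonic functions with growth of order at most $d$.

### Known results

Lin and Zhang [LZ] proved that the elements of $\mathbf K^d$ are polynomials in $t$, assuming volume doubling and a mean value inequality. Colding and Minicozzi [CM3] gave a short proof assuming only polynomial volume growth, and obtained a sharp dimension bound. When the Ricci curvature is bounded below, Mosconi [Mo] showed that *nonnegative* ancient solutions of subexponential growth are stationary.

The main theorem of Lin, Qiu, Sun and Zhang is the following.

**Theorem 0** ([LQSZ, Theorem 1.1]). *Let $\alpha,\varepsilon,\delta,m>0$ with $\varepsilon>\frac{27}2\delta+14$. Let $G$ be the heat kernel of $M$. Suppose that, for all $x,y\in M$, $r_2\ge r_1>0$ and $t>0$,*
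$$\frac{|B(x,r_2)|}{|B(x,r_1)|}\le C(1+r_2)^\alpha\exp\Big(\frac{r_2^2}{(4+\varepsilon)r_1^2}\Big),\tag{V}$$
$$G(x,t,y)\le\frac{C(1+t)^m}{\sqrt{|B(x,\sqrt t)|\,|B(y,\sqrt t)|}}\exp\Big(-\frac{\operatorname{dist}(x,y)^2}{(4+\delta)t}\Big).\tag{G}$$
*Then:*

*(a) Every $u\in\mathbf K^d$ is a polynomial in $t$, of degree at most the least integer greater than $2m+\frac52\alpha+\frac d2$.*

*(b) $\mathbf K^d$ is finite dimensional if and only if $\mathcal H^d$ is.*

The only earlier proof I know is the original one. It establishes a weighted mean value inequality and deduces Gaussian bounds for all time derivatives of $G$. It then represents $u$ by the heat kernel, using Grigor'yan's uniqueness theorem, and estimates the resulting integrals over dyadic annuli.

The argument of [CM3] does not give Theorem 0. It bounds a local $L^2$ norm of $\partial_t^ku$ by $C_kR^{d+1-2k}|B_R|^{1/2}$, while (V) yields only $|B_R|\le\exp(C\log^2R)$ for large $R$.

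### What is new

We prove the following stronger theorem directly.

**Theorem 1.** *Suppose that $|B_R|\le Ce^{aR}$ for some $a>0$ and all $R>0$. Then every $u\in\mathbf K^d$ is a polynomial in $t$ of degree at most $d/2$, and*
$$\dim\mathcal H^d\le\dim\mathbf K^d\le\sum_{j=0}^{\lfloor d/2\rfloor}\dim\mathcal H^{d-2j}.\tag{1}$$

**Theorem 1 implies Theorem 0.** By (V), $|B_{2^{j+1}}|\le Ce\,(1+2^{j+1})^\alpha|B_{2^j}|$. Hence $\log|B_{2^j}|\le C'(1+j)^2$ for $j\ge0$, and so $|B_R|\le C''e^R$. Theorem 1 now gives (a), with a better bound on the degree. Part (b) follows from (1), because $\mathcal H^{d-2j}\subset\mathcal H^d$. ∎

Hypothesis (G) and the relation between $\varepsilon$ and $\delta$ are therefore unnecessary. By Bishop's volume comparison theorem, Theorem 1 also applies whenever the Ricci curvature is bounded below. This answers affirmatively the question in Remark 3 of [LQSZ, §1].

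**The idea.** For one fixed probability measure $\mu$ on $\Omega$ with exponential tails, we show that
$$\|u_t\|_{L^p(\mu)}\le Cp^{-1/2}\|u\|_{L^p(\mu)}$$
for large even $p$. Polynomial growth gives $\|u\|_{L^p(\mu)}=O(p^d)$. Applying the inequality $k>2d$ times and letting $p\to\infty$ gives $\partial_t^ku=0$.

Iterating a Caccioppoli estimate for $u_t$ is the method of [LZ, CM3], and testing with high powers is Moser's classical device. The factor $\sqrt p$ was suggested by the sector of analyticity of symmetric Markov semigroups on $L^p$ [B, LP]. The dimension count in Step 4 below follows [CM3]. No result from these papers is used.

Section 2 contains the entire proof of Theorem 1. Sections 3 and 4 are supplements and are not needed for it.

## 2. Proof of Theorem 1

We write $\iint$ for integration over $\Omega$ with respect to $dx\,dt$.

**Lemma.** *Let $u$ be smooth and caloric on $\Omega$, let $\lambda>0$, and put $v=\lambda u_t$ and $F=u^2+v^2$. For every integer $q\ge1$ and every compactly supported Lipschitz function $\psi$ on $\Omega$ (which need not vanish at $t=0$),*
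$$\iint F^qv^2\psi^2\le\frac{5\lambda}{\sqrt q}\iint F^{q+1}\big(|\nabla\psi|^2+|\psi\psi_t|\big).$$

*Proof.* Put
$$I=\iint F^q\big(|\nabla u|^2+|\nabla v|^2\big)\psi^2,\qquad J=q\iint F^{q-1}|\nabla F|^2\psi^2,$$
$$E=\frac1q\iint F^{q+1}\big(|\nabla\psi|^2+|\psi\psi_t|\big).$$

Since $u$ and $v$ are caloric, $2(|\nabla u|^2+|\nabla v|^2)=\Delta F-F_t$. Multiply by $F^q\psi^2$ and integrate by parts in space and time:
$$2I+J=-2\iint F^q\psi\langle\nabla F,\nabla\psi\rangle+\frac2{q+1}\iint F^{q+1}\psi\psi_t-\frac1{q+1}\int_{M\times\{0\}}F^{q+1}\psi^2 .$$
Drop the last term and use
$$2F^q|\psi||\nabla F||\nabla\psi|\le\tfrac q2F^{q-1}|\nabla F|^2\psi^2+\tfrac2qF^{q+1}|\nabla\psi|^2.$$
This gives $2I+J\le\frac12J+2E$. Thus $I\le E$ and $J\le4E$.

Next, multiply $\lambda^{-1}v=\Delta u$ by $F^qv\psi^2$ and integrate by parts in space. By Cauchy–Schwarz and $v^2\le F$,
$$\begin{aligned}
\frac1\lambda\iint F^qv^2\psi^2
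&=-\iint\big\langle\nabla u,\;F^q\psi^2\nabla v+qF^{q-1}v\psi^2\nabla F+2F^qv\psi\nabla\psi\big\rangle\\
&\le\tfrac12I+\sqrt{qIJ}+2\sqrt{qIE}\;\le\;5\sqrt q\,E.\qquad\blacksquare
\end{aligned}$$

Now let $u\in\mathbf K^d$. After rescaling the metric and time, we may assume $a=1$. Put $\rho=1+r+|t|$. Then
$$\iint e^{-3\rho/2}\le\sum_{j\ge1}|B_j|e^{-3j/2}<\infty.$$
So $d\mu=c\,e^{-2\rho}dx\,dt$ is a probability measure on $\Omega$ for a suitable $c>0$, and $\int e^{\rho/2}d\mu<\infty$. Let $\|\cdot\|_p$ denote the norm of $L^p(\mu)$. The inequality $\rho^s\le(2s)^se^{\rho/2}$, with $s=2dp$, gives
$$\|\rho^{2d}\|_p\le Cp^{2d}\qquad(p\ge1),\tag{2}$$
where $C$ does not depend on $p$.

Fix an integer $k>2d$. We show that $\partial_t^ku=0$.

**Step 1: averaging in time.** For $\eta\in C_c^\infty(0,1)$, the function
$$u_\eta(x,t)=\int_0^1u(x,t-s)\eta(s)\,ds$$
is smooth and caloric on $\Omega$, and $\partial_t^ju_\eta=u_{\eta^{(j)}}$. If $\partial_t^ku_\eta=0$ for every $\eta$, then $\partial_t^ku=0$. Replacing $u$ by $u_\eta$, we may therefore assume
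$$|\partial_t^ju|\le C_j\rho^d\qquad\text{for all }j\ge0.\tag{3}$$
By (2), all the integrals below are then finite.

**Step 2: each time derivative gains a power of $q$.** Apply the Lemma with $\lambda=\sqrt q/20$ and $\psi=(e^{-\rho}-\tau)_+$, where $\tau>0$. This $\psi$ has compact support because $M$ is complete, and $|\nabla\psi|^2+|\psi\psi_t|\le2e^{-2\rho}$ almost everywhere. Letting $\tau\downarrow0$ gives
$$\int F^qv^2\,d\mu\le\frac12\int F^{q+1}d\mu.$$
Since $F^{q+1}=F^qu^2+F^qv^2$, this and Hölder's inequality give
$$\|F\|_{q+1}^{q+1}\le2\int F^qu^2\,d\mu\le2\,\|F\|_{q+1}^q\|u^2\|_{q+1}.$$
So $\|F\|_{q+1}\le2\|u^2\|_{q+1}$. As $u_t^2\le\lambda^{-2}F$, we obtain
$$\|u_t^2\|_{q+1}\le\frac{800}q\,\|u^2\|_{q+1}.\tag{4}$$

**Step 3: let $q\to\infty$.** Each time derivative of $u$ is caloric and satisfies bounds of the form (3), so (4) can be applied $k$ times. Since $\mu$ is a probability measure, (2) and (3) give
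$$\int(\partial_t^ku)^2d\mu\le\|(\partial_t^ku)^2\|_{q+1}\le C\Big(\frac{800}q\Big)^k(q+1)^{2d}\longrightarrow0\qquad(q\to\infty).$$
Hence $\partial_t^ku=0$. Every $u\in\mathbf K^d$ is thus a polynomial in $t$. Its degree is at most $d/2$, because $u(x,t)=O(|t|^{d/2})$ as $t\to-\infty$ for each fixed $x$.

**Step 4: dimensions.** For polynomials $P$ of degree at most $d/2$,
$$\max_{[-T,0]}|P'|\le C_d\,T^{-1}\max_{[-T,0]}|P|.$$
For $T=1$ this holds by finite dimensionality, and the general case follows by scaling. Taking $P=u(x,\cdot)$ and $T=1+r(x)^2+|t|$ shows that $\partial_t$ maps $\mathbf K^d$ into $\mathbf K^{d-2}$ when $d\ge2$. The kernel is $\mathcal H^d$, so
$$\dim\mathcal H^d\le\dim\mathbf K^d\le\dim\mathcal H^d+\dim\mathbf K^{d-2}.$$
For $d<2$, Step 3 gives $\mathbf K^d=\mathcal H^d$. Induction yields (1). ∎

This completes the proofs of Theorems 1 and 0.

## 3. Supplement: the critical volume exponent is 4/3

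The same Lemma determines how far the exponent in the volume hypothesis can be raised.

**Theorem 2.**

*(i) The conclusions of Theorem 1 hold if $|B_R|\le C\exp(CR^\gamma)$ for all $R>0$, where $0<\gamma<4/3$.*

*(ii) There is a complete surface with $|B_R|\le C\exp(2R^{4/3})$ on which, for every $d>0$, some $u\in\mathbf K^d$ is not a polynomial in $t$.*

*Proof of (i).* Increasing $\gamma$, we may assume $1<\gamma<4/3$ and $|B_R|\le Ce^{R^\gamma}$. We now use the probability measure $d\mu=c\,e^{-2\rho^\gamma}dx\,dt$. Since $\rho^\gamma\ge(1+r)^\gamma+|t|$, summing over shells as before gives $\int e^{\rho^\gamma/2}d\mu<\infty$. In particular (2) still holds. By Step 1 we may assume (3).

Because $\gamma<4/3$, we can fix $\theta>1/\gamma$ such that
$$\sigma:=\tfrac12-(2\gamma-2)\theta>0.$$
Apply the Lemma with $\lambda=q^\sigma/40$ and $\psi=(e^{-\rho^\gamma}-\tau)_+$. For this choice,
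$$|\nabla\psi|^2+|\psi\psi_t|\le4\rho^{2\gamma-2}e^{-2\rho^\gamma}.$$
Write $p=q+1$ and $S=\{\rho>q^\theta\}$, and let $\tau\downarrow0$:
$$\int F^qv^2d\mu\le\frac12\int F^p\Big(\frac\rho{q^\theta}\Big)^{2\gamma-2}d\mu\le\frac12\int F^pd\mu+\frac12\int_S(\rho F)^pd\mu.$$

On $S$ we have $\lambda^2\le q\le\rho^2$ and $p\le2\rho^{1/\theta}$. So (3) gives, on $S$,
$$\rho F\le C\rho^{2d+3}\le C'\exp\big(\rho^{\gamma-1/\theta}/4\big)\le C'\exp\big(\rho^\gamma/(2p)\big),$$
with $C'$ independent of $q$. Hence $\int_S(\rho F)^pd\mu\le L^p$, where $L$ depends on $u$ but not on $q$.

As in Step 2,
$$\|F\|_p^p\le2\|F\|_p^q\|u^2\|_p+L^p.$$
It follows that $\|F\|_p\le2\|u^2\|_p+L$. Indeed, this is trivial if $\|F\|_p\le L$, and otherwise we divide by $\|F\|_p^q$. Therefore
$$\|u_t^2\|_p\le1600\,q^{-2\sigma}\big(2\|u^2\|_p+L\big).$$
Applying this to $u,\partial_tu,\dots,\partial_t^{k-1}u$ and using (2), we get
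$$\int(\partial_t^ku)^2d\mu\le C_k\big(q^{2d-2k\sigma}+q^{-2\sigma}\big).$$
For $k>d/\sigma$, the right side tends to $0$ as $q\to\infty$. The degree bound and (1) follow as before. ∎

*Proof of (ii).* Give $\mathbb R\times S^1$ the complete metric $ds^2+h(s)^2d\vartheta^2$, where
$$h(s)=\exp\big((1+s^2)^{2/3}\big).$$
Take $o$ on the circle $s=0$. Then $|s|\le r$, so $|B_R|\le4\pi Rh(R)\le C\exp(2R^{4/3})$.

For $\omega>0$, let $\phi$ be the complex solution of
$$(h\phi')'=i\omega h\phi,\qquad\phi(0)=1,\quad\phi'(0)=0.$$
It is even. The function $u=\operatorname{Re}\big(e^{i\omega t}\phi(s)\big)$ is caloric, and $u(o,t)=\cos\omega t$ is not a polynomial. It remains to bound $|\phi|$ for $s\ge0$.

Since $(h\bar\phi\phi')'=h|\phi'|^2+i\omega h|\phi|^2$, the real and imaginary parts of $\bar\phi\phi'$ are nonnegative. So $|\phi|\ge1$, and $\phi'/\phi=X+iY$ with $X,Y\ge0$ and $X(0)=Y(0)=0$. The equation for $\phi$ gives
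$$(hY)'=h(\omega-2XY)\le\omega h,\qquad(hX)'=h(Y^2-X^2)\le hY^2.$$
Since $h'/h\sim\frac43s^{1/3}$, l'Hôpital's rule gives a constant $C_0$ such that
$$\int_0^sh(y)(1+y)^{-\beta}dy\le C_0\,h(s)(1+s)^{-\beta-1/3}\qquad\big(s\ge0,\ \beta\in\{0,\tfrac23\}\big).$$
The case $\beta=0$ yields $Y\le C_0\omega(1+s)^{-1/3}$. The case $\beta=\frac23$ then yields $X\le C_0^3\omega^2(1+s)^{-1}$. As $X=(\log|\phi|)'$, we conclude that
$$|u|\le(1+r)^{C_0^3\omega^2}.$$
Thus $u\in\mathbf K^d$ whenever $C_0^3\omega^2\le d$. ∎

## 4. Supplement: the theorem of [LQSZ] on harmonic functions

The second principal result of [LQSZ], their Theorem 4.1, states that $\dim\mathcal H^d<\infty$ under three hypotheses:

- (a) polynomial volume growth;
- (b) a bound on the number of components of large annuli, with volume comparison and a mean value inequality on them;
- (c) a lower bound on $\Delta r$, with a condition on minimal geodesics from $o$.

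The maximum principle makes (a) and (c) unnecessary. The hypotheses of the next theorem are contained in their (b).

**Theorem 3.** *Suppose that for every $R>R_0$ the annulus $A_R=\{R/2<r<2R\}$ has at most $N$ components. Suppose also that*
$$|U|\le c_1|B(x,R/4)|,\qquad f(x)^2\le\frac{c_2}{|B(x,R/4)|}\int_{B(x,R/4)}f^2$$
*whenever $r(x)=R>R_0$, $U$ is the component of $A_R$ containing $x$, and $f$ is harmonic on $M$. Then $\dim\mathcal H^d\le4^dNc_1c_2$.*

The trace and determinant argument below is due to Colding–Minicozzi [CM1, CM2] and Li [Li]. Related results for manifolds with several ends appear in [KL], and I claim no priority for the statement. The simplification over [LQSZ] is that the maximum principle replaces their quasi-monotonicity of spherical $L^2$ norms.

*Proof.* Define the quadratic form
$$Q_R(f)=\sum_U\frac1{|U|}\int_Uf^2,$$
where $U$ runs over the components of $A_R$. If $r(x)=R$, the connected set $B(x,R/4)$ lies in the component containing $x$. Hence $f(x)^2\le c_1c_2Q_R(f)$ for harmonic $f$. By the maximum principle,
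$$\sup_{B_R}f^2\le c_1c_2\,Q_R(f).\tag{5}$$

Let $W\subset\mathcal H^d$ be a subspace of finite dimension $\ell\ge1$. For all large $R$, no nonzero element of $W$ vanishes identically on $B_R$. By (5), $Q_R$ is then positive definite on $W$. Put $D(R)=(\det Q_R|_W)^{1/\ell}$, computed in a fixed basis of $W$. The growth condition gives $0<D(R)\le CR^{2d}$ for large $R$.

Let $f_1,\dots,f_\ell$ be a $Q_{2R}$-orthonormal basis of $W$. For $x\in B_{2R}$, inequality (5) gives
$$\sum_if_i(x)^2=\max\{f(x)^2:f\in W,\ Q_{2R}(f)=1\}\le c_1c_2.$$
Since $A_R\subset B_{2R}$, it follows that $\sum_iQ_R(f_i)\le Nc_1c_2$. The ratio $D(R)/D(2R)$ does not depend on the basis, so the arithmetic–geometric mean inequality gives
$$\frac{D(R)}{D(2R)}\le\frac1\ell\sum_iQ_R(f_i)\le\frac{Nc_1c_2}\ell.$$
Iterating,
$$\Big(\frac\ell{Nc_1c_2}\Big)^jD(R)\le D(2^jR)\le C\,4^{dj}R^{2d}.$$
Letting $j\to\infty$ gives $\ell\le4^dNc_1c_2$. ∎
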